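\documentclass{article}
\title{Markov chains cannot be classified up to finitary isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vac}{\mathsf{o}}

\begin{document}
\maketitle

\begin{abstract}
We construct countable-state mixing Markov chains that are finitary factors of one another but are not finitarily isomorphic. Among these chains, finitary isomorphism is as complicated as the universal $K_\sigma$ equivalence relation, so it has no Borel classification by numbers, by countable structures, or by orbits of a Polish group. The entropy can be any positive number or infinity, and the return times can be arbitrarily close to exponential. For exponential return times, entropy is known to be a complete invariant.
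\end{abstract}

\section{Introduction}

Throughout, a process is a stationary sequence $X=(X_n)_{n\in\Z}$ with values in a countable set. A \textbf{factor map} from $X$ to $Y$ is a measurable map $F$ that commutes with the shift and carries the law of $X$ to that of $Y$. It is an \textbf{isomorphism} if it is invertible outside a null set, and it is \textbf{finitary} if, almost surely, there is an $n$ for which the word $X_{[-n,n]}$ determines $F(X)_0$. Two processes are \textbf{finitarily isomorphic} if some isomorphism between them is finitary in both directions. They are \textbf{finitarily weakly isomorphic} if each is the image of the other under a finitary factor map.

The \textbf{return time} of a state $s$ in a Markov chain $X$ is the variable $T=\min\{n\ge1: X_n=s\}$, conditioned on $X_0=s$. Mixing Markov chains whose return times have exponential tails are classified up to finitary isomorphism by their entropy~\cite{rudolph,spinka}. We show that under any weaker tail bound, there is no classification of this kind. Let
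\[ \cA := \prod_{k\ge1}\{0,1,\dots,k\}. \]

\begin{thm}\label{thm:main}
Let $h\in(0,\infty]$ and let $\psi\colon\N\to[0,\infty)$ satisfy $\psi(n)=o(n)$. There are mixing Markov chains $(Y^a)_{a\in\cA}$ of entropy $h$ on a common countable state space, whose laws depend continuously on $a$, such that:
\begin{enumerate}[(i)]
\item Any two of them are finitarily weakly isomorphic. In fact, for all $a,b\in\cA$, there is a finitary factor map from $Y^a$ to $Y^b$ which is an isomorphism.
\item $Y^a$ and $Y^b$ are finitarily isomorphic if and only if $\sup_k|a_k-b_k|<\infty$.
\item Each $Y^a$ has a state whose return time satisfies $\P(T>n)\le e^{-\psi(n)}$ for all $n\ge1$.
\end{enumerate}
\end{thm}

An equivalence relation $\sim$ is \textbf{Borel reducible} to another one $\sim'$ if there is a Borel map $f$ such that $x\sim y$ exactly when $f(x)\sim' f(y)$. Rosendal~\cite{rosendal} proved that every $K_\sigma$ equivalence relation on a Polish space is Borel reducible to the relation on $\cA$ appearing in (ii). One such relation is $E_1$, eventual agreement of sequences of points in the Cantor set. Kechris and Louveau~\cite{kechris-louveau} proved that $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. Identifying a process with its law, we obtain the following.

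\begin{cor}\label{cor:main}
Every $K_\sigma$ equivalence relation is Borel reducible to finitary isomorphism of countable-state mixing Markov chains, and the latter is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group. Both statements hold already within a single finitary weak isomorphism class.
\end{cor}

Thus, no Borel assignment of real numbers, of countable groups or graphs, of unitary operators, or even of measure-preserving transformations (each taken up to its own notion of isomorphism) is a complete invariant.

\medskip
\noindent\textbf{Background and discussion.}
The isomorphism problem for IID processes was solved in two stages. Sinai~\cite{sinai} showed that equal entropy gives factor maps in both directions, and Ornstein~\cite{ornstein} showed that it gives an isomorphism. Ornstein's theorem extends to all mixing Markov chains on finite or countable state spaces~\cite{friedman-ornstein,imt}. In the finitary theory, Keane and Smorodinsky established the completeness of entropy for finite-valued IID processes~\cite{ks-bernoulli} and for finite-state mixing Markov chains~\cite{ks-markov}. With countably many states there is a further obstruction: Smorodinsky observed that a chain with polynomial return times is not finitarily isomorphic to an IID process (see~\cite[Section~3.3]{serafin}). Rudolph~\cite{rudolph} proved that exponential return times suffice when the entropy is finite, and Spinka~\cite{spinka}, using a lemma from~\cite{angel-spinka}, found a short proof that also covers infinite entropy.

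These results identify the chains that are finitarily isomorphic to IID processes. They leave the problem of classifying all other chains, which is pointed out in Serafin's survey~\cite[Section~3.3]{serafin}. One might hope for an answer in terms of entropy and the decay rate of return times. Smorodinsky's obstruction, however, applies to finitary factor maps, and Theorem~\ref{thm:main} shows that all obstructions of that type taken together do not suffice. Part (iii) is best possible: with a linear $\psi$, the chains would all be finitarily isomorphic by~\cite{rudolph,spinka}.

For general ergodic systems, weak isomorphism does not imply isomorphism~\cite{polit,lemanczyk}, and isomorphism is not a Borel relation~\cite{frw}. These are measure-theoretic phenomena, whereas our chains are all isomorphic to the same IID process. The closest earlier result in the finitary theory is that of Gabor~\cite{gabor}, who found a finitary factor of an IID process that is not finitarily isomorphic to an IID process. That cannot happen for a Markov chain, and our construction is of a different nature. We prove only a lower bound on the complexity of finitary isomorphism of Markov chains, and we do not know whether this relation is Borel.

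\section{Proof}

We first construct the chains, and then prove parts (i) and (ii) as two separate propositions. Intervals are intervals of integers, $X\times Y$ denotes the independent product of two processes, $H$ is Shannon entropy (with natural logarithms), and $h(X)$ is the entropy of a process.

\medskip
\noindent\textbf{A single level.}
Let $L$ be a large even integer and let $0<\sigma\le L^{-11}$. Define
\[ z(n):=\begin{cases} \sigma &\text{if } 1\le n<L \text{ or } 2L\le n\le 4L,\\ L^2\sigma &\text{if } n=L,\\ 0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad m:=L^{5/2}\sigma^2 . \]
Note that
\begin{equation}\label{eq:sums}
\sum_n z(n)\le 2L^2\sigma \qquad\text{and}\qquad \sum_n nz(n)\le 2L^3\sigma .
\end{equation}
A \textbf{rod} is a finite interval $\rho$ whose weight $z(\rho):=z(|\rho|)$ is positive. A \textbf{configuration} $x$ is a set of pairwise disjoint, possibly adjacent, rods. We write $[x]$ for the set of sites it covers and, when $x$ is finite, $z(x):=\prod_{\rho\in x}z(\rho)$.

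Let $q\in(0,1)$ solve $q+\sum_n z(n)q^n=1$. Consider the stationary renewal tiling of $\Z$ in which each successive tile is a single empty site with probability $q$, and a rod of length $n$ with probability $z(n)q^n$. Set $X_n:=\circ$ if $n$ is empty, and $X_n:=\rho-n$ if $n$ lies in the rod $\rho$. Then $X$ is a finite-state mixing Markov chain, which we identify with its configuration of rods. All tilings of a given interval involve the same power of $q$. Hence, $X$ has the following \textbf{Gibbs property}: given that a finite interval is a union of tiles, and given the tiling outside it, the configuration inside it equals $x$ with probability proportional to $z(x)$. Removing one rod at a time, we deduce that for distinct rods $\rho_1,\dots,\rho_r$,
\begin{equation}\label{eq:rods}
\P(\rho_1,\dots,\rho_r\in X)\le z(\rho_1)\cdots z(\rho_r).
\end{equation}

Let $E$ be an IID Poisson($m$) process. For $\ell<2L$, let $B^\ell_n:=(E_{n-i}\1_{\{i<\ell\}})_{0\le i<2L}$. This is a mixing Markov chain of entropy $H(E_0)$. We picture $E_i$ copies of the interval $[i,i+\ell)$, called \textbf{bars}, so that $B^\ell_n$ lists the bars covering $n$. Bars may overlap each other and the rods.

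The idea of the construction is as follows. There are no rods with length strictly between $L$ and $2L$, and pairs of adjacent rods with a given total length in this range occur at rate of order $L^2\sigma^2$. Bars are more frequent than this, so a finitary isomorphism must nearly preserve their length. A finitary factor map, on the other hand, may cut a bar out of a longer covered stretch. We will see that it can assemble covered stretches of length $2L$ at rate of order $L^3\sigma^2$ without disturbing the law of $X$. The rate $m$ lies between the two.

\medskip
\noindent\textbf{The chains.}
Replacing $\psi$ by a majorant, we may assume that it is non-negative, non-decreasing and concave on $[0,\infty)$, and hence subadditive. Let $L_1,L_2,\dots$ be even integers that \textbf{grow fast enough}, by which we mean that each $L_k$ exceeds a threshold depending only on $h,\psi,k$ and $L_1,\dots,L_{k-1}$. Let
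\[ \sigma_k:=L_k^{-11}e^{-\psi(4L_k)}, \]
and let $m_k$, $X^k$, $E^k$ be as above with parameters $(L_k,\sigma_k)$, all these processes being independent. For $a\in\cA$, let $B^{a,k}$ be the process of bars defined by $E^k$ with length
\[ \ell^a_k:=\tfrac32L_k+a_k<2L_k, \]
and let $Z^a:=(X^k,B^{a,k})_{k\ge1}$. The rods of $X^k$ and the bars of $B^{a,k}$ are the \textbf{blocks of level $k$}. A site is \textbf{vacant} if no block of any level covers it. By~\eqref{eq:sums} and~\eqref{eq:rods}, a given site is covered at level $k$ with probability at most
\begin{equation}\label{eq:cover}
2L_k^3\sigma_k+2L_km_k\le 3L_k^{-8}e^{-\psi(4L_k)} .
\end{equation}
We require that $\sum_k 3L_k^{-8}\le\frac18$. Then each site is covered by finitely many blocks, so that $Z^a$ takes values in a countable set not depending on $a$. Its entropy $\sum_k(h(X^k)+H(E^k_0))$ does not depend on $a$ either. Since $H(X_0)+H(E_0)\to0$ as $L\to\infty$, uniformly in $\sigma$, we may require that $h(Z^a)<\frac12\min\{h,1\}$. Let $I$ be an IID process of entropy $h-h(Z^a)$ having a state $\circ$ with $\P(I_0\ne\circ)\le\frac18e^{-\psi(1)}$, and define
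\[ Y^a:=Z^a\times I . \]
Being a product of mixing Markov chains, $Y^a$ is a mixing Markov chain. It has entropy $h$, and by~\eqref{eq:cover} its law is weakly continuous in $a$. Let $\vac$ be the state of $Y^a$ in which the site is vacant and $I$ equals $\circ$. Then $\P(Y^a_0=\vac)\ge\frac34$.

Let us check (iii). For this paragraph only, regard a site with $I_n\ne\circ$ as a block of length one and weight $\P(I_0\neq\circ)$, and give a bar of level $k$ the weight $m_k$. By~\eqref{eq:rods}, the probability that given distinct blocks are all present is at most the product of their weights. If $Y^a_1,\dots,Y^a_n\ne\vac$, choose a block covering $1$, then a block covering the first site to the right of that block, and so on, until $[1,n]$ is covered. The chosen blocks are distinct, and their lengths $n_i$ satisfy $\sum_i\psi(n_i)\ge\psi(n)$. By~\eqref{eq:sums} and~\eqref{eq:cover}, the sum of $\text{weight}\cdot e^{\psi(\text{length})}$ over all possible blocks covering a given site is at most $\frac14$. Thus,
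\[ \P(T>n)\le\tfrac43\,\P(Y^a_1,\dots,Y^a_n\ne\vac)\le\tfrac43\,e^{-\psi(n)}\sum_{r\ge1}4^{-r}\le e^{-\psi(n)} . \]
Theorem~\ref{thm:main} is therefore reduced to the following two statements.

\begin{prop}\label{prop:weak}
If $(L_k)$ grows fast enough, then for all $a,b\in\cA$, there is a finitary factor map from $Y^a$ to $Y^b$ which is an isomorphism.
\end{prop}

\begin{prop}\label{prop:iso}
If $(L_k)$ grows fast enough, then for all $a,b\in\cA$, the chains $Y^a$ and $Y^b$ are finitarily isomorphic if and only if $\sup_k|a_k-b_k|<\infty$.
\end{prop}

The only outside result needed is a relative form of the Keane--Smorodinsky theorem, due to Meyerovitch and Spinka~\cite{meyerovitch-spinka}. Given a process $(W,V)$, we say that $V$ is \textbf{piecewise independent over $W$} if $W$ determines a partition of $\Z$ into finite intervals such that, given $W$, the restrictions of $V$ to these intervals are independent, and both the partition and the conditional laws of the restrictions are finitary equivariant functions of $W$. This is a special case of what is called finitarily dependent relative to $W$ in~\cite{meyerovitch-spinka}.

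\begin{lemma}[{\cite[Theorems 3.1 and 3.2]{meyerovitch-spinka}}]\label{lem:MS}
\leavevmode
\begin{enumerate}[(a)]
\item Any two IID processes of equal (finite or infinite) entropy are finitarily isomorphic.
\item Let $W$ be ergodic and aperiodic, let $V$ be piecewise independent over $W$, and let $U$ be an IID process of entropy $h(V\mid W)$. Then $(W,V)$ and $W\times U$ are finitarily isomorphic by a map that leaves $W$ unchanged.
\end{enumerate}
\end{lemma}

The first proposition rests on two lemmas about a single level. The first provides a random local update of the rods. It covers at most one new site, it preserves the law of $X$, and it occasionally releases a bar, independently of the configuration it leaves behind. The last property is in the spirit of quasi-reversibility for queues~\cite{kelly}, and the proof is a congestion estimate like those in the multicommodity flow method~\cite{sinclair}. Set
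\[ \Delta:=[-L,3L),\qquad \Lambda:=[-5L,7L),\qquad p:=\tfrac1{24}L^3\sigma^2 . \]

\begin{lemma}\label{lem:update}
Let $L$ be large and $0<\sigma\le L^{-11}$. Let $\Lambda'$ be an interval with $\Delta\subset\Lambda'\subset\Lambda$, and let $\Omega$ be the set of configurations $x$ with $[x]\subset\Lambda'$. There are probability distributions $P_j(x;\cdot,\cdot)$ on $\Omega\times\{0,1\}$, for $j\in\Lambda$ and $x\in\Omega$, such that:
\begin{enumerate}[(a)]
\item If $P_j(x;y,e)>0$, then $[y]\subset[x]\cup\{j\}$. If also $e=1$, then $[0,2L)\subset[x]$.
\item For all $y\in\Omega$ and $e\in\{0,1\}$,
\[ \frac1{|\Lambda|}\sum_{j\in\Lambda}\sum_{x\in\Omega}z(x)P_j(x;y,e)=z(y)\,p^e(1-p)^{1-e} . \]
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w\in\Omega$, we define a random closed path $w=x_0,x_1,\dots,x_n=w$ in $\Omega$. Let $r$ be the number of rods of $w$ that meet $\Delta$, and let $J$ be the union of $\Delta$ and these rods. Then $J\subset\Lambda'$ is an interval, the other rods of $w$ are disjoint from it, and $|J|\le4L(1+\min\{r,2\})$. The path never changes the rods outside $J$, and inside $J$ it proceeds as follows.
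\begin{enumerate}
\item Remove all rods in $J$, in one step.
\item Choose $i_1\in[-L,0)$ and $i_2\in(L,2L]$ uniformly and independently. Grow a rod through the intervals $[i_1,i_1+t)$, $t=1,\dots,L$. Then grow a second rod through $[i_2,i_2+t)$, $t=1,\dots,L$.
\item Slide the first rod to $[0,L)$, and then the second to $[L,2L)$, by one site in each step.
\item If $r\ge1$, enlarge the covered interval from $[0,2L)$ to $J$, by one site in each step. When it has length $t>2L$, tile it with $\lceil t/4L\rceil$ rods whose lengths lie in $[2L,4L]$. This is possible since $2L\lceil t/4L\rceil\le t\le 4L\lceil t/4L\rceil$.
\item Return to $w$, in one step.
\end{enumerate}
Each step covers at most one new site. Label it by $(j,e)$, where $j$ is the new site (or $0$ if there is none), and where $e=1$ for the last step and $e=0$ for all others. Every step then obeys the restrictions in (a). Also, $x_1,\dots,x_{n-1}$ are distinct, as they cover different sets.

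We claim that for every $x\in\Omega$,
\begin{equation}\label{eq:congestion}
\sum_{w\in\Omega}\frac{z(w)}{z(x)}\,\E_w\big[\#\{0\le t<n: x_t=x\}\big]\le\frac{2}{L^4\sigma^2}=\frac1{|\Lambda|p},
\end{equation}
where $\E_w$ refers to the path of $w$. The time $t=0$ contributes $1$. It remains to sum $z(w)/z(x)$ times the probability that $x\in\{x_1,\dots,x_{n-1}\}$.

At most one $w$ with $r=0$ contributes, namely the one obtained from $x$ by removing the rods in $\Delta$. If $x$ has at most one rod in $\Delta$, then $z(w)/z(x)\le1/\sigma$. If it has two rods of length $L$ there, the ratio is $1/(L^4\sigma^2)$. In the remaining case the second rod is still growing. The ratio is then $1/(L^2\sigma^2)$, but $x$ determines $(i_1,i_2)$, so that it is visited with probability at most $L^{-2}$. In all cases, the contribution is at most $1/(L^4\sigma^2)$.

A contributing $w$ with $r\ge1$ is determined by $x$ together with the $r$ rods of $w$ that meet $\Delta$, since these rods determine $J$, and $w$ agrees with $x$ outside $J$. By~\eqref{eq:sums}, the total weight of all rods meeting $\Delta$ is at most $\eta:=16L^3\sigma$. Moreover, $x$ has at most $1+\min\{r,2\}$ rods in $J$, each of weight at least $\sigma$. These $w$ therefore contribute at most
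\[ \frac{\eta}{\sigma^2}+\sum_{r\ge2}\frac{\eta^r}{\sigma^3}=O\Big(\frac{L^6}{\sigma}\Big)=O\Big(\frac1{L^5\sigma^2}\Big). \]
This proves~\eqref{eq:congestion} for large $L$.

Let $\phi(x,j,y,e)$ be the sum over $w$ of $z(w)$ times the expected number of steps in the path of $w$ that go from $x$ to $y$ and have label $(j,e)$. Define
\[ P_j(x;y,e):=\frac{|\Lambda|p}{z(x)}\,\phi(x,j,y,e)+\1_{\{y=x,\,e=0\}}\Big(1-\frac{|\Lambda|p}{z(x)}\sum_{y',e'}\phi(x,j,y',e')\Big). \]
By~\eqref{eq:congestion}, these are probability distributions, and they satisfy (a). The path of $w$ has exactly one step with $e=1$, and this step ends at $w$. Hence, $\sum_{x,j}\phi(x,j,y,1)=z(y)$, which gives (b) for $e=1$. The sum over $e$ of the left-hand side in (b) is
\[ z(y)+p\sum_{x,j,e}\big(\phi(x,j,y,e)-\phi(y,j,x,e)\big)=z(y), \]
since a closed path enters $y$ as often as it leaves it. This gives (b) for $e=0$.
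\end{proof}

The second lemma says that the rods can produce an independent process of bars, with no loss of entropy, while covering new sites only where an auxiliary IID process permits.

\begin{lemma}\label{lem:absorb}
Let $\eps>0$, let $L$ be large enough in terms of $\eps$, and let $0<\sigma\le L^{-11}$. There are IID processes $S$ and $S'$, where $S$ has a state $\circ$ with $H(S_0)+\P(S_0\ne\circ)<\eps$, and an isomorphism $(X,S)\mapsto(X',E',S')$ from $X\times S$ to $X\times E\times S'$, finitary in both directions, such that almost surely, for all $n$,
\begin{equation}\label{eq:absorb}
X_n=\circ\ \text{ and }\ S_n=\circ\qquad\Longrightarrow\qquad X'_n=\circ\ \text{ and }\ E'_i=0\text{ for all }i\in(n-2L,n].
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta:=m/p=24L^{-1/2}$. Let $A_n(j)$, for $n\in\Z$ and $j\in\Lambda$, be independent Poisson($\delta/|\Lambda|$) variables, independent of $X$, and let $A_n:=(A_n(j))_{j\in\Lambda}$. We interpret $A_n(j)$ as a number of updates with \emph{position} $n-j$ and \emph{label} $j$. The numbers $N_i:=\sum_jA_{i+j}(j)$ of updates with position $i$ form an IID Poisson($\delta$) process. Call the maximal intervals in $\bigcup_{i:N_i>0}(i+\Lambda)$ \emph{clusters}. They are almost surely finite.

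Start from $X$ and, in each cluster, perform the updates in increasing order of position, breaking ties uniformly at random. An update with position $0$ and label $j$ is performed as follows, and other positions are treated by translation. Let $\Lambda'$ be what remains of $\Lambda$ after deleting the sites of those current rods which are not contained in $\Lambda$. As rods have length at most $4L$, this is an interval containing $\Delta$. If $x$ is the current configuration in $\Lambda'$, sample $(y,e)$ from $P_j(x;\cdot,\cdot)$, replace $x$ by $y$, and record the bit $e$. Let $X'$ be the final configuration, and let $E'_i$ be the sum of the bits recorded at position $i$. By Lemma~\ref{lem:update}(a), a site $n$ with $X_n=\circ$ and $A_n=0$ is never covered, and so it satisfies the conclusion of~\eqref{eq:absorb}.

We next find the law of the output. Given $N$, the labels of the successive updates are independent and uniform in $\Lambda$. By the Gibbs property and Lemma~\ref{lem:update}(b), an update with a uniform label, applied to a configuration with the law of $X$, yields a configuration with the same law and an independent Bernoulli($p$) bit. By induction, after treating any finite set of clusters, the configuration has the law of $X$ and the recorded bits are IID and independent of it. Since each cluster reads and modifies only its own sites, the same holds after treating all clusters. Therefore, $X'$, $E'$ and $N-E'$ are independent, $X'$ has the law of $X$, and the other two are IID Poisson processes with means $\delta p=m$ and $\delta-m$.

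Partition $\Z$ into the clusters and the remaining singletons. By construction, $(X',E')$ is piecewise independent over $(X,A)$. We claim that $(X,A)$ is also piecewise independent over $(X',E',N-E')$. Outside the clusters, $X=X'$ and $A=0$. Condition on $N$. For a cluster $C$, let $K_C(x_C;\alpha_C,y_C,e_C)$ be the probability that $(A,X',E')$ equals $(\alpha_C,y_C,e_C)$ on $C$, given that $X$ equals $x_C$ there. Let $\Gamma$ be a finite interval which is a union of parts of the partition, and condition also on $(X,A,X',E')$ outside $\Gamma$. By the Gibbs property, the probability of a possible value $(x,\alpha,y,e)$ of this process on $\Gamma$ is proportional to
\[ z(x)\prod_{C\subset\Gamma}K_C(x_C;\alpha_C,y_C,e_C)=z(y)\prod_{C\subset\Gamma}\frac{z(x_C)}{z(y_C)}K_C(x_C;\alpha_C,y_C,e_C). \]
Here the weight of a word on an interval is that of the rods contained in the interval, and we used that $x$ and $y$ differ only in rods contained in clusters. For the same reason, once $y$ is fixed, possible values of $x_C$ in different clusters are always compatible. Thus, given $(X',E',N)$, the restrictions of $(X,A)$ to the clusters are independent, with law on $C$ proportional to $z(x_C)K_C(x_C;\alpha_C,X'_C,E'_C)$. This proves the claim.

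Applying Lemma~\ref{lem:MS}(b) twice, we obtain IID processes $U$ and $U'$, and isomorphisms
\[ X\times A\times U\;\longleftrightarrow\;(X,A,X',E')\;\longleftrightarrow\;X'\times E'\times(N-E')\times U', \]
which are finitary in both directions. The first leaves $(X,A)$ unchanged and the second leaves $(X',E')$ unchanged. Let $S:=A\times U$ and $S':=(N-E')\times U'$. Let $\circ$ be the state of $S$ in which $A$ is $0$ and $U$ takes a most likely value. Then~\eqref{eq:absorb} holds. Finally, $H(A_0)=O(L^{-1/2}\log L)$, $H(U_0)\le H(X_0)+H(E_0)$ and $\P(S_0\ne\circ)\le\delta+H(U_0)$, and all of these tend to zero as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
We require that Lemma~\ref{lem:absorb} applies to level $k$ with $\eps=2^{-k-1}\min\{h,1\}$. Let $S^k$ and $S'^k$ be the processes it provides. The product $S:=(S^k)_{k\ge1}$ is an IID process with entropy less than that of $I$. It takes countably many values, since $S^k_0=\circ$ for all but finitely many $k$. By Lemma~\ref{lem:MS}(a), $I$ is finitarily isomorphic to the product of $S$ and another IID process. It therefore suffices to find an invertible finitary factor map from $Z^a\times S$ to $Z^b\times S$.

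Apply the isomorphism of Lemma~\ref{lem:absorb} to each $(X^k,S^k)$, and denote the result by $(X'^k,E'^k,S'^k)$. The rods of $X'^k$ and the bars of length $\ell^b_k$ defined by $E'^k$, for all $k$, form a copy $Z'$ of $Z^b$. This copy is a finitary function of the input. Indeed, $(Z^a_0,S_0)$ determines the finite set of levels $k$ with $(X^k_0,S^k_0)\ne(\circ,\circ)$. Each of these levels of $Z'_0$ is determined by a finite portion of the input, and by~\eqref{eq:absorb}, no block of any other level covers $0$ in $Z'$.

What is left over are the IID processes $D^k:=(S'^k,E^k)$, where $E^k$ is read from the bars of $Z^a$. They are independent of each other and of $Z'$, each is a finitary function of the input, and together with $Z'$ they determine the input. Comparing entropies in Lemma~\ref{lem:absorb} gives $H(D^k_0)=H(S^k_0)>0$. It remains to turn $(D^k)_k$ into a copy of $S$. We cannot simply do this for each $k$ separately, since a single output symbol would then require infinitely many finitary computations. Instead, we give the higher levels fewer and fewer sites to write on.

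Choose recursively independent IID processes $\xi^1,\xi^2,\dots$, where $\xi^k$ has a state $*$ of probability $\pi_k\in(0,\frac12]$ and
\[ \pi_1\cdots\pi_{k-1}H(\xi^k_0)=H(D^k_0). \]
This is possible because every positive entropy is attained by a distribution with such a state. Let $V^k_n:=\xi^k_n$ if $\xi^1_n=\dots=\xi^{k-1}_n=*$, and let $V^k_n$ be a blank symbol otherwise. Set $W^k:=(V^1,\dots,V^k)$. By Lemma~\ref{lem:MS}(a), $D^1$ is finitarily isomorphic to $W^1$. For $k\ge2$, the process $V^k$ is piecewise independent over $W^{k-1}$, with the partition into singletons, and $h(V^k\mid W^{k-1})=H(D^k_0)$. By Lemma~\ref{lem:MS}(b), $W^{k-1}\times D^k$ is finitarily isomorphic to $W^k$ by a map that leaves $W^{k-1}$ unchanged.

Applying these maps in turn, we convert $(D^k)_k$ into a copy of $W:=(V^k)_{k\ge1}$, from which every $D^k$ can be recovered. The process $W$ is IID, takes countably many values, and has entropy $\sum_kH(D^k_0)=H(S_0)$. It is a finitary function of the input: to find $W_0$, compute $V^1_0,V^2_0,\dots$ until the first one that differs from $*$, after which all are blank. A last application of Lemma~\ref{lem:MS}(a) turns $W$ into a copy of $S$, independent of $Z'$.
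\end{proof}

The proof of the second proposition starts from the observation behind Smorodinsky's example: under a finitary map, some word of the source forces a given state of the target (see~\cite[Proposition~3]{angel-spinka}). Used in one direction, this compares tails of return times. Used in both, it compares the probabilities of excursions of nearly the same length.

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Suppose that $|a_k-b_k|\le c$ for all $k$. Change the length of every bar of level $k$ from $\ell^a_k$ to $\ell^b_k$, keeping its left endpoint, and leave everything else unchanged. This is an isomorphism from $Y^a$ to $Y^b$. A bar that covers $0$ after the change met $[-c,0]$ before it, so the map is finitary. The same applies to its inverse.

For the converse, we impose some further growth conditions. Let $R_k\ge k$ be an integer such that, for every $a$, the Markov chain formed by the levels below $k$ in $Z^a$, started from any state, is vacant after $R_k$ steps with probability at least $\frac12$. Such an $R_k$ exists and can be chosen before $L_k$, because the bars forget their initial state after $2L_{k-1}$ steps, the rods form a finite-state mixing chain, and the stationary probability of being vacant is at least $\frac34$. Since $\log(1/\sigma_k)=11\log L_k+\psi(4L_k)$ and $\psi(n)=o(n)$, we may require that
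\begin{equation}\label{eq:growth}
L_k\ge R_k^7,\qquad L_k\ge kR_k\log(1/\sigma_k),\qquad 6L_k\sum_{j>k}L_j^{-8}\le\sigma_k^2 .
\end{equation}

Suppose, towards a contradiction, that $Y^a$ and $Y^b$ are finitarily isomorphic and that $\sup_k|a_k-b_k|=\infty$. By symmetry, we may assume that $\sup_k(b_k-a_k)=\infty$. Let $Y$ and $Y'$ be copies of $Y^a$ and $Y^b$ coupled by the isomorphism. We say that a word of odd length occurs at $n$ if it appears centered at $n$. Since both directions are finitary, there are words $u$ for $Y$ and $w$ for $Y'$, of odd length and positive probability, such that almost surely:
\begin{itemize}
\item whenever $u$ occurs at $n$ in $Y$, the site $n$ is vacant in $Y'$;
\item whenever $w$ occurs at $n$ in $Y'$, the site $n$ is vacant in $Y$.
\end{itemize}
By mixing, we may extend both words so that they begin and end with $\vac$. Let $2s+1$ be the length of $u$, and let $\theta>0$ be the smaller of the probabilities of $u$ and $w$.

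Take a large $k$ with $b_k-a_k>2s$. In particular, we assume that $w$ has length at most $R_k$ and involves only blocks of levels below $k$. We drop the index $k$ from $L,\sigma,m,R$, use $z$ for the weights at level $k$, and write $\ell:=\ell^a_k$. Let $G$ be the event that, in $Y$, there is a bar $[0,\ell)$ of level $k$, and $u$ occurs at both $-s-1$ and $\ell+s$. The presence of this bar is determined by $Y_0$, is independent of $(Y_{-1},Y_\ell)$, and has probability at least $m/2$. Also, $\P(Y_{-1}=Y_\ell=\vac)\ge\frac12$. By the Markov property at $-1$ and $\ell$,
\begin{equation}\label{eq:lower}
\P(G)\ge\tfrac14\theta^2m=\tfrac14\theta^2L^{5/2}\sigma^2 .
\end{equation}
By the choice of $u$ and $w$, the event $G$ almost surely implies the event
\[ G':=\big\{-s-1\text{ and }\ell+s\text{ are vacant in }Y',\text{ and }w\text{ is not a subword of }Y'_{[0,\ell)}\big\}. \]

To bound $\P(G')$, let $Y^-$ be obtained from $Y'$ by erasing all blocks of levels $k$ and above. Given $Y^-$ up to time $n$, the site $n+R$ is vacant in $Y^-$ with probability at least $\frac12$, and given this as well, $Y^-$ spells $w$ starting from $n+R$ with probability at least $\theta$. Thus, whatever the past, $w$ appears in $Y^-$ within the next $2R$ sites with probability at least $\theta/2$. Let $\Gamma:=[-s,\ell+s)$. It follows that, for any disjoint subintervals of $\Gamma$ of lengths $t_0,\dots,t_r$, the probability that $Y^-$ contains no copy of $w$ in any of their intersections with $[0,\ell)$ is at most
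\begin{equation}\label{eq:avoid}
g(t_0)\cdots g(t_r),\qquad\text{where}\quad g(t):=(1-\theta/2)^{\lfloor\max\{t-2s,0\}/2R\rfloor}.
\end{equation}
Note that $\sum_{t\ge0}g(t)\le2s+4R/\theta$.

On $G'$, every block of $Y'$ that meets $\Gamma$ is contained in $\Gamma$. Since $|\Gamma|=\ell+2s<\ell^b_k<2L$, no bar of level $k$ meets $\Gamma$, and each rod of level $k$ that meets it has length at most $L$. By~\eqref{eq:cover} and~\eqref{eq:growth}, the probability that a block of level above $k$ meets $\Gamma$ is at most $\sigma^2$. Suppose that $G'$ occurs and that there is no such block. If there are $r$ rods of level $k$ in $\Gamma$, then they leave $r+1$ possibly empty subintervals, of lengths $t_0,\dots,t_r$, on which $Y'$ agrees with $Y^-$. As $Y^-$ is independent of level $k$, the bound~\eqref{eq:avoid} applies conditionally on the rods. We distinguish three cases.
\begin{itemize}
\item If $r\le1$, then $t_i\ge L/4$ for some $i$. This case contributes at most $g(L/4)$, which is less than $\sigma^2$ for large $k$, by the second condition in~\eqref{eq:growth}.
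\item If $r=2$, then $(t_0,t_1,t_2)$ fixes the total length $n_1+n_2<2L$ of the two rods, and together with $n_1$ it fixes the rods. At most one of them has length $L$, so the sum of $z(n_1)z(n_2)$ over the possible lengths is at most $2L^2\sigma^2+L\sigma^2$. By~\eqref{eq:rods} and~\eqref{eq:avoid}, this case contributes at most $3L^2\sigma^2(2s+4R/\theta)^3$.
\item By~\eqref{eq:sums} and~\eqref{eq:rods}, the case $r\ge3$ contributes at most $(2L\cdot2L^2\sigma)^3\le\sigma^2$.
\end{itemize}
Since $R\le L^{1/7}$, we conclude that
\[ \P(G)\le\P(G')\le CL^{2+3/7}\sigma^2, \]
where $C$ depends only on $s$ and $\theta$. As $\frac37<\frac12$ and $k$ can be taken arbitrarily large, this contradicts~\eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{angel-spinka}
Omer Angel and Yinon Spinka.
\newblock Markov chains with exponential return times are finitary.
\newblock {\em Ergodic Theory and Dynamical Systems}, 41(10):2918--2926, 2021.

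\bibitem{frw}
Matthew Foreman, Daniel~J. Rudolph, and Benjamin Weiss.
\newblock The conjugacy problem in ergodic theory.
\newblock {\em Annals of Mathematics}, 173(3):1529--1586, 2011.

\bibitem{friedman-ornstein}
Nathaniel~A. Friedman and Donald~S. Ornstein.
\newblock On isomorphism of weak {B}ernoulli transformations.
\newblock {\em Advances in Mathematics}, 5:365--394, 1970.

\bibitem{gabor}
Uri Gabor.
\newblock On the failure of {O}rnstein theory in the finitary category.
\newblock arXiv:1909.11453, 2019.

\bibitem{imt}
S.~Ito, H.~Murata, and H.~Totoki.
\newblock Remarks on the isomorphism theorems for weak {B}ernoulli transformations in general case.
\newblock {\em Publications of the Research Institute for Mathematical Sciences}, 7:541--580, 1971/72.

\bibitem{ks-bernoulli}
Michael Keane and Meir Smorodinsky.
\newblock Bernoulli schemes of the same entropy are finitarily isomorphic.
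\newblock {\em Annals of Mathematics}, 109(2):397--406, 1979.

\bibitem{ks-markov}
Michael Keane and Meir Smorodinsky.
\newblock Finitary isomorphisms of irreducible {M}arkov shifts.
\newblock {\em Israel Journal of Mathematics}, 34(4):281--286, 1979.

\bibitem{kechris-louveau}
Alexander~S. Kechris and Alain Louveau.
\newblock The classification of hypersmooth {B}orel equivalence relations.
\newblock {\em Journal of the American Mathematical Society}, 10(1):215--242, 1997.

\bibitem{kelly}
Frank~P. Kelly.
\newblock {\em Reversibility and Stochastic Networks}.
\newblock Wiley, 1979.

\bibitem{lemanczyk}
Mariusz Lema\'nczyk.
\newblock Weakly isomorphic transformations that are not isomorphic.
\newblock {\em Probability Theory and Related Fields}, 78:491--507, 1988.

\bibitem{meyerovitch-spinka}
Tom Meyerovitch and Yinon Spinka.
\newblock Entropy-efficient finitary codings.
\newblock {\em Journal of Modern Dynamics}, 20:1--49, 2024.

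\bibitem{ornstein}
Donald Ornstein.
\newblock Bernoulli shifts with the same entropy are isomorphic.
\newblock {\em Advances in Mathematics}, 4(3):337--352, 1970.

\bibitem{polit}
S.~Polit.
\newblock {\em Weakly isomorphic maps need not be isomorphic}.
\newblock PhD thesis, Stanford University, 1974.

\bibitem{rosendal}
Christian Rosendal.
\newblock Cofinal families of {B}orel equivalence relations and quasiorders.
\newblock {\em Journal of Symbolic Logic}, 70(4):1325--1340, 2005.

\bibitem{rudolph}
Daniel~J. Rudolph.
\newblock A mixing {M}arkov chain with exponentially decaying return times is finitarily {B}ernoulli.
\newblock {\em Ergodic Theory and Dynamical Systems}, 2(1):85--97, 1982.

\bibitem{serafin}
Jacek Serafin.
\newblock Finitary codes, a short survey.
\newblock In {\em Dynamics \& Stochastics}, IMS Lecture Notes--Monograph Series 48, pages 262--273, 2006.

\bibitem{sinai}
Ya.~G. Sinai.
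\newblock On a weak isomorphism of transformations with invariant measure.
\newblock {\em Matematicheskii Sbornik}, 63:23--42, 1964.

\bibitem{sinclair}
Alistair Sinclair.
\newblock Improved bounds for mixing rates of {M}arkov chains and multicommodity flow.
\newblock {\em Combinatorics, Probability and Computing}, 1(4):351--370, 1992.

\bibitem{spinka}
Yinon Spinka.
\newblock A new proof of finitary isomorphism for {M}arkov chains.
\newblock arXiv:2506.04069, 2025.

\end{thebibliography}

\end{document}
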